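\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
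\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Error bounds in large deviations]
{Stochastic 2D hydrodynamical type systems:\\
Sharp error bounds in the large deviation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15, 60F10; Secondary 60G15, 76D06.}
\keywords{Hydrodynamical models, gradient noise, large deviations, Laplace principle,
small ball probabilities}

\begin{abstract}
We study the stochastic hydrodynamical systems of Chueshov and Millet under their well posedness
hypotheses alone. The noise may depend nonlinearly on the gradient, and no compact embedding or
H\"older regularity in time is assumed. We prove large deviation bounds with explicit errors for all
Borel sets, at resolutions finer than the noise amplitude $\sqrt\e$. For each system we
determine the order of the error in the Laplace principle for Lipschitz functionals. It is given by the small
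ball behaviour of the noise frozen along action minimizing paths, it is always $o(\sqrt\e)$, and its exponent can
change with the Lipschitz constant of the functional. For the periodic 2D Navier--Stokes equations
with a single transport noise the order is $\e^{2/3}$ for initial data in $H^1$, while no bound better than $o(\sqrt\e)$
holds for all data in $L^2$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Rare events in a weakly forced fluid are usually described by the Freidlin--Wentzell action $I$:
at noise intensity $\e$, a set $\Gamma$ of trajectories has probability about $e^{-I(\Gamma)/\e}$.
In this paper we ask how accurate that description is. We work with the equation
\begin{equation}\label{ue}
du^\e+\big[Au^\e+B(u^\e,u^\e)+R(t,u^\e)\big]dt=\sqrt\e\,\s(t,u^\e)\,dW,\qquad u^\e(0)=\xi,
\end{equation}
which Chueshov and Millet \cite{CM} introduced as a common form of the 2D Navier--Stokes,
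MHD and B\'enard equations and of several other fluid models.

The main theorem of \cite{CM} (Theorem 3.2 there) is a large deviation principle (LDP) for $u^\e$ in the energy space
$X=C([0,T];H)\cap L^2(0,T;V)$. Like the earlier papers \cite{SS,DM}, it uses the weak convergence method
of \cite{BD}. It needs two hypotheses beyond those for well posedness: $\s$ cannot depend on the gradient of the
solution, and it must be H\"older continuous in time. Gradient noise was later treated by Pan, Shang, Zhai and Zhang
\cite{PSZZ} when the embedding $V\subset H$ is compact. Theewis and Veraar \cite{TV} dispensed with compactness in
the critical variational setting, where the top order part of the noise is linear in the gradient, and
Theewis \cite{Th} went beyond the coercive case. These LDPs are limit statements and give no estimate of the error.

Finer information is available in other situations. For smooth coefficients and a smooth functional
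with non-degenerate minimizers there are Laplace expansions \cite{BA,RT,FK}. For a Lipschitz
function of the terminal value of a finite dimensional diffusion, the error is that of the vanishing viscosity limit
in a Hamilton--Jacobi equation. There the classical bound is $O(\sqrt\e)$, and for quadratic and other uniformly convex
Hamiltonians the optimal one is $O(\e|\log\e|)$; see \cite{CD,CG}. A quantitative small noise result for path dependent It\^o equations
is given in \cite{CHK}. We know of no published result which identifies the order of the error for \eqref{ue}.

\smallskip
We assume only the conditions under which \cite{CM} proves well posedness. Our bounds are expressed through the
Gaussian processes
\[
Z_u(t)=\int_0^te^{-(t-s)A}\s(s,u(s))\,dW(s),
\]
where $u$ is a deterministic path, and their small ball functions $\varphi_u(r)=-\log\PP(\|Z_u\|_X\le r)$.

Theorem \ref{thA} states that both large deviation bounds hold for every Borel set if one enlarges the set by
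$Cr\sqrt\e$ and allows an error $C\e\sup_u\varphi_u(r)$ in the action. The parameter $r$ may tend to zero with $\e$.
The choice $r=1$ already gives the LDP of \cite{CM} without its two additional hypotheses.

Theorem \ref{thB} concerns the largest error $\Delta_\ell(\e)$ in the Laplace principle among bounded functionals with Lipschitz constant $\ell$. For each system it
bounds $\Delta_\ell(\e)$ from above and from below by multiples of
\[
\sup_u\Big\{-\e\log\EE\exp\big(-\|Z_u\|_X/\sqrt\e\big)\Big\}.
\]
The supremum is over the paths which minimize $F+I$ for some Lipschitz $F$. The Lipschitz constant is taken slightly above $\ell$ in the upper
bound and slightly below $\ell$ in the lower one. Unless the solution is deterministic, it follows that
$c\,\e^{2/3}\le\Delta_\ell(\e)=o(\sqrt\e)$. We do not determine the best multiplicative constants.

There is no universal exponent within this range. For the 2D Navier--Stokes equations every exponent in
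$(\frac12,\frac23]$ occurs. With multiplicative noise a single equation can have infinitely many exponents, according to the value of $\ell$. With gradient
noise driven by one Brownian motion, the rate depends on the regularity of the initial condition, and $o(\sqrt\e)$ cannot be improved.

\smallskip
The proofs do not use the weak convergence method. We condition on the event of interest and describe the conditioned law
by its F\"ollmer drift \cite{Fo,Le}. The noise that remains is then cancelled by a second drift, which depends only on the
future and is therefore orthogonal to the first in the mean. This use of time reversal comes from the proof by Courtade, Fathi and
Mikulincer \cite{CFM} of Fathi's symmetrized Talagrand inequality \cite{Fa}; see also \cite{Le2}. It applies only to a deterministic
diffusion coefficient. We therefore freeze $\s$ on small balls of $X$, and count these balls by a nonlinear
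version of the entropy estimate of Kuelbs and Li \cite{KL}. The radius at which freezing is harmless turns out to be the
radius at which counting is affordable, so that only constant factors are lost.

Section \ref{s2} contains the hypotheses and the deterministic facts that we need. The two main theorems are stated and proved in
Section \ref{s3}, and the rates are computed for concrete noises in Section \ref{s4}. The proofs of the preliminary results
are collected in the Appendix.

\section{Description of the model}\label{s2}

Let $H$ be a separable Hilbert space with norm $|\cdot|$, and let $A\ge\la_0>0$ be a self-adjoint operator in $H$.
We put $V=Dom(A^{1/2})$ and $\|v\|=|A^{1/2}v|$, so that $V\subset H\subset V'$. The following is
condition (C1) of \cite{CM}, in the equivalent form provided by \cite[Remark 2.1]{CM}. We write $B(u)=B(u,u)$.

\smallskip\noindent\textbf{Condition (C1):} {\it The map $B:V\times V\to V'$ is bilinear, and there are a Banach space
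$V\subset\HH\subset H$ and a constant $a_0$ such that, for $u,v,w\in V$,
\begin{gather*}
\langle B(u,v),w\rangle=-\langle B(u,w),v\rangle,\\
\|v\|_\HH^2\le a_0|v|\,\|v\|,\qquad \|B(u,v)\|_{V'}\le a_0\|u\|_\HH\|v\|_\HH .
\end{gather*}}

\subsection{Motivation}
For the 2D Navier--Stokes equations, $H$ consists of the square integrable divergence free fields, $A$ is the Stokes operator,
$B(u,v)$ is the projection of $u\cdot\nabla v$, and $\HH=L^4\cap H$. In an unbounded domain one adds the identity to $A$ and
subtracts it from $R$. Condition (C1) is also checked in \cite[Section 2.1]{CM} for the 2D MHD, Boussinesq and magnetic B\'enard
equations, the 3D Leray $\alpha$-model, and shell models. Our main theorems apply to all of them.

\subsection{Stochastic model}
Fix $T>0$ and $\xi\in H$. Let $W$ be a Wiener process in $H$ with trace class covariance $Q$, and let $(\cF_t)$ be its augmented
natural filtration. We write $W=\sum_j\beta_je_j$, where the $\beta_j$ are independent Brownian motions and $(e_j)$ is an
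orthonormal basis of $H_0=Q^{1/2}H$ made of eigenvectors of $Q$. The norm of $H_0$ is $|\cdot|_0$, and $L_Q$ is the space of Hilbert--Schmidt operators
from $H_0$ to $H$. The next two conditions are (C2) and (C3)(ii) of \cite{CM}.

\smallskip\noindent\textbf{Condition (C2):} {\it The map $\s:[0,T]\times V\to L_Q$ is continuous, and
\begin{align*}
|\s(t,u)|_{L_Q}^2&\le K_0+K_1|u|^2+K_2\|u\|^2,\\
|\s(t,u)-\s(t,v)|^2_{L_Q}&\le L_1|u-v|^2+L_2\|u-v\|^2 .
\end{align*}}

\noindent\textbf{Condition (C3):} {\it The map $R:[0,T]\times H\to H$ is continuous, and it is Lipschitz in the second variable,
uniformly in the first.}

\smallskip
Conditions (C1)--(C3) are in force throughout. The constants $K_2$ and $L_2$ are arbitrary, whereas the LDP of \cite{CM} requires
$K_2=L_2=0$. Let $X_t=C([0,t];H)\cap L^2(0,t;V)$ and $X=X_T$, with
\[
\|u\|_{X_t}^2=\sup_{s\le t}|u(s)|^2+\int_0^t\|u(s)\|^2ds .
\]
By \cite[Theorem 2.4]{CM}, for all small $\e$ equation \eqref{ue} has a unique adapted solution $u^\e$ with paths in $X$.

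Put $\UU=L^2(0,T;H_0)$ and $\LL=L^2(0,T;L_Q)$. For a path $u$ we write $\s(u)$ for $t\mapsto\s(t,u(t))$, and similarly
for $R$ and $B$. By (C2), $u\mapsto\s(u)$ is Lipschitz from $X_t$ to $L^2(0,t;L_Q)$, uniformly in $t$. Set
\[
\cG f(t)=\int_0^te^{-(t-s)A}f(s)\,ds,\qquad \cS_W\Psi(t)=\int_0^te^{-(t-s)A}\Psi(s)\,dW(s).
\]
The energy equality shows that $\cG$ is bounded from $L^2(0,t;V')$ and from $L^1(0,t;H)$ into $X_t$, uniformly in $t$.
We shall often use the standard estimates
\begin{equation}\label{lin}
\|\cG(\Phi h)\|_X\le C|\Phi|_\LL|h|_\UU,\qquad \EE\|\cS_W\Psi\|_X^2\le C\,\EE|\Psi|_\LL^2 ,
\end{equation}
where $\Psi$ is predictable. If $\tau$ is a stopping time, then $\cS_W\Psi=\cS_W(1_{[0,\tau]}\Psi)$ on $[0,\tau]$.
We call $\Phi\in\LL$ \emph{elementary} if $\Phi(t)=1_{[a,b]}(t)(e_j,\cdot)_0\,v$ with $v\in Dom(A)$. Elementary integrands span a
dense subspace of $\LL$.

\begin{lemma}\label{tail}
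Let $W$ be a Wiener process with covariance $Q$ relative to any filtration, and let $\Psi$ be predictable with $|\Psi|_\LL\le\eta$ a.s. Then
$\PP(\|\cS_W\Psi\|_X>7\eta\sqrt m)\le e^{-m}$ for all $m\ge1$.
\end{lemma}

For $h\in\UU$ and $v\in X$ define
\[
\cE_h(v)=v-e^{-\cdot A}\xi+\cG\big(B(v)+R(v)-\s(v)h\big).
\]
Equation \eqref{ue} then reads $\cE_0(u^\e)=\sqrt\e\,\cS_W\s(u^\e)$, while $\cE_h(u)=0$ is the control equation
\begin{equation}\label{control}
u'+Au+B(u)+R(t,u)=\s(t,u)h,\qquad u(0)=\xi .
\end{equation}

\begin{prop}\label{det}
{\rm(i)} For each $h\in\UU$, equation \eqref{control} has a unique solution $u_h\in X$, and $\|u_h\|_X$ is bounded on bounded subsets of $\UU$.

{\rm(ii)} For each $N$ there is $C_N$ such that, if $t\le T$ and $\|v_1\|_{X_t},\|v_2\|_{X_t}\le N$, then
\begin{align}
\|\cE_h(v_1)-\cE_h(v_2)\|_{X_t}&\le C_N(1+|h|_\UU)\|v_1-v_2\|_{X_t}&&\text{for } h\in\UU,\label{up}\\
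\|v_1-v_2\|_{X_t}&\le C_N\|\cE_h(v_1)-\cE_h(v_2)\|_{X_t}&&\text{for }|h|_\UU\le N.\label{low}
\end{align}

{\rm(iii)} If $|h|_\UU,|k|_\UU\le N$, then
\begin{equation}\label{liph}
\|u_h-u_k\|_X\le C_N\|\cG(\s(u_h)(h-k))\|_X\le C_N'|h-k|_\UU .
\end{equation}
If $h_n\to h$ weakly in $\UU$, then $u_{h_n}\to u_h$ in $X$.
\end{prop}

Lemma \ref{tail} and Proposition \ref{det} are proved in the Appendix.

\section{Large deviations}\label{s3}

The rate function is
\[
I(u)=\inf\big\{\tfrac12|h|_\UU^2:\ u=u_h\big\},\qquad I(\Gamma)=\inf_\Gamma I,\qquad\inf\emptyset=+\infty .
\]
By Proposition \ref{det}(iii), the first infimum is attained when it is finite, and the level sets $D_M=\{I\le M\}$ are compact in $X$.
The only zero of $I$ is the unperturbed solution $u_0$. If $\s(u_0)=0$ in $\LL$, then $u^\e=u_h=u_0$ for all $\e$ and $h$, and there is nothing to
estimate. \emph{From now on we assume that $\s(u_0)\ne0$.}

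We write $\Gamma^\eta=\{v\in X:\dist(v,\Gamma)\le\eta\}$. The positive constants $c,C,\e_0$ may depend on the system, including $\xi$ and $T$, and on the
parameters $M,N,\ell,\ell_\pm$ below. They depend on nothing else unless this is stated. The notation $f\asymp g$ means that $cg\le f\le Cg$.

\begin{defn}
For $u\in X$ let $Z_u=\cS_W\s(u)$, a centred Gaussian element of $X$, and put
\[
\varphi_u(r)=-\log\PP(\|Z_u\|_X\le r),\qquad \rho_u(\e)=-\e\log\EE\exp\big(-\|Z_u\|_X/\sqrt\e\big).
\]
For $D\subset X$ let $\varphi_D=\sup_{u\in D}\varphi_u$ and $\rho_D=\sup_{u\in D}\rho_u$.
\end{defn}

Lemma \ref{gauss} below shows that $\varphi_D$ is finite when $D$ is compact.

\begin{theorem}\label{thA}
For each $M>0$ there are $C$ and $\e_0$ with the following property. Let $\e\le\e_0$ and $0<r\le1$ satisfy $\e\varphi_{D_M}(r)\le1$. Then for every Borel
set $\Gamma\subset X$ and every $u\in D_M$,
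\begin{align}
\e\log\PP(u^\e\in\Gamma)&\le-\min\big\{M,I(\Gamma^{Cr\sqrt\e})\big\}+C\e\varphi_{D_M}(r),\label{Aup}\\
\e\log\PP\big(\|u^\e-u\|_X\le Cr\sqrt\e\big)&\ge-I(u)-\e\varphi_u(r)-\e\log4 .\label{Alow}
\end{align}
In particular, $(u^\e)$ satisfies the LDP in $X$ with the good rate function $I$.
\end{theorem}

For the second theorem let $d(u,v)=1\wedge\|u-v\|_X$, and let $\Lip_\ell$ be the set of functions $F:X\to\R$ with
$|F(u)-F(v)|\le\ell\,d(u,v)$. Every bounded Lipschitz function belongs to one of these sets. Put
\begin{gather*}
\Lambda_\e(F)=-\e\log\EE e^{-F(u^\e)/\e},\qquad\Lambda_0(F)=\min_X(F+I),\\
\Delta_\ell(\e)=\sup_{F\in\Lip_\ell}|\Lambda_\e(F)-\Lambda_0(F)| .
\end{gather*}
The paths that minimize $F+I$ for some $F\in\Lip_\ell$ form the set
\[
\cM_\ell=\{u\in X:\ I(u)\le I(v)+\ell\,d(u,v)\ \text{ for all }v\in X\}.
\]
These sets increase with $\ell$, and $\cM_0=\{u_0\}\subset\cM_\ell\subset D_\ell$.

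\begin{theorem}\label{thB}
Let $0\le\ell_-<\ell<\ell_+$. For all small $\e$,
\begin{equation}\label{B}
c\,\rho_{\cM_{\ell_-}}(\e)\le\Delta_\ell(\e)\le C\rho_{\cM_{\ell_+}}(\e).
\end{equation}
In particular, $\Delta_\ell(\e)\ge c\,\e^{2/3}$ and $\Delta_\ell(\e)=o(\sqrt\e)$.
\end{theorem}

Thus, for any function $\de(\e)$, one has $\Delta_\ell=O(\de)$ for every $\ell$ if and only if $\rho_{\cM_\ell}=O(\de)$ for every $\ell$.
We also obtain a rate for tail probabilities, with no smoothness or non-degeneracy assumption.

\begin{cor}\label{cor}
Let $G:X\to\R$ be Lipschitz and $I_G(a)=I(\{G\ge a\})$. For almost every $a$ such that $I_G(a)<M$,
\[
\e\log\PP(G(u^\e)\ge a)=-I_G(a)+O(\rho_{D_M}(\e))=-I_G(a)+o(\sqrt\e).
\]
\end{cor}

We begin with some properties of $\varphi$ and $\rho$. For a centred Gaussian element $Z$ of $X$ put $\sM(Z)=-\log\EE e^{-\|Z\|_X}$, so that
$\rho_u(\e)=\e\sM(Z_u/\sqrt\e)$. Royen's theorem \cite{Ro} states that $\gamma(E_1\cap E_2)\ge\gamma(E_1)\gamma(E_2)$ for a centred Gaussian measure
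$\gamma$ and closed symmetric convex sets $E_i$. If $Z_1,Z_2$ are jointly Gaussian, the events $\{\|Z_i\|_X\le r_i\}$ are therefore positively correlated, and so are the variables $e^{-\|Z_i\|_X}$.
With Jensen's inequality this gives
\begin{equation}\label{sub}
\sM(Z_1+Z_2)\le\sM(Z_1)+\sM(Z_2),\qquad\sM(Z)\le\EE\|Z\|_X .
\end{equation}
We also recall (see \cite{LS}) that for a Brownian motion $\beta$ and a fixed $t>0$,
\begin{equation}\label{bm}
-\log\PP\Big(\sup_{[0,t]}|\beta|\le x\Big)\asymp x^{-2},\qquad 0<x\le1 .
\end{equation}

\begin{lemma}\label{gauss}
{\rm(i)} We have $\rho_u(\e)\le r\sqrt\e+\e\varphi_u(r)$ for all $r>0$. If $\de\ge\rho_u(\e)+\e$, then $\varphi_u(\de/\sqrt\e)\le\de/\e$.

{\rm(ii)} If $D$ is compact, then $\rho_D(\e)=o(\sqrt\e)$, and $\varphi_D(r)<\infty$ for all $r>0$.

{\rm(iii)} We have $\varphi_{u_0}(r)\ge cr^{-2}$ for $0<r\le1$, and $\rho_{u_0}(\e)\ge c\,\e^{2/3}$ for small $\e$.
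\end{lemma}

\begin{proof}
(i) Both claims follow from
$e^{-r/\sqrt\e-\varphi_u(r)}\le e^{-\rho_u(\e)/\e}\le e^{-\varphi_u(r)}+e^{-r/\sqrt\e}$.

(ii) A centred Gaussian measure on a separable Banach space charges every ball around $0$. Hence (i) gives $\rho_u(\e)/\sqrt\e\to0$ for each $u$.
By \eqref{sub} and \eqref{lin}, $|\rho_u(\e)-\rho_v(\e)|\le C\sqrt\e\|u-v\|_X$, so the convergence is uniform on $D$. The second part of (i) then shows that $\varphi_D$ is finite.

(iii) Choose $v\in Dom(A)$ such that $\s(u_0)^*v\neq0$ in $\UU$. The process $(Z_{u_0}(t),v)+\int_0^t(Z_{u_0},Av)\,ds$ is a Brownian motion with a
non-trivial deterministic time change, and it is bounded by $C\|Z_{u_0}\|_X$. Thus $\varphi_{u_0}(1)>0$, and \eqref{bm} gives the first claim.
For $\de=\rho_{u_0}(\e)+\e$ and small $\e$, (i) and (ii) now give $c\,\e/\de^2\le\de/\e$, which proves the second.
\end{proof}

The next lemma describes the F\"ollmer drift \cite{Fo,Le} of a conditioned Wiener measure.

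\begin{lemma}\label{foll}
Let $E\in\cF_T$, $\PP(E)=e^{-m}>0$ and $\QQ=\PP(\,\cdot\,|E)$. There is a predictable $H_0$-valued process $g$ such that
$\bar W=W-\int_0^\cdot g\,ds$ is an $(\cF_t)$-Wiener process with covariance $Q$ under $\QQ$. It satisfies
$\int_0^T(g,d\bar W)_0+\frac12|g|_\UU^2=m$ $\QQ$-a.s., and
\begin{equation}\label{gmom}
\EE_\QQ|g|_\UU^2=2m,\qquad\EE_\QQ e^{|g|^2_\UU/8}\le e^{m/2}.
\end{equation}
\end{lemma}

\begin{proof}
Represent the density martingale as $p_t=e^m\PP(E|\cF_t)=1+\int_0^t(f,dW)_0$. Under $\QQ$ it does not vanish on $[0,T]$, and we set $g=f/p$.
The claim about $\bar W$ is Girsanov's theorem for an absolutely continuous change of measure. The identity is It\^o's formula for $\log p_T$.
By this identity, $\exp(\frac18|g|_\UU^2-\frac m2)$ is the terminal value of the stochastic exponential of $-\frac12\int(g,d\bar W)_0$, so its
$\QQ$-expectation is at most $1$. In particular $\int(g,d\bar W)_0$ is a martingale, and hence $\EE_\QQ|g|_\UU^2=2m$.
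\end{proof}

Suppose that $\QQ\ll\PP$ and that $\bar W=W-\e^{-1/2}\int_0^\cdot k\,ds$ is an $(\cF_t)$-Wiener process under $\QQ$, with $k$ predictable. We call $k$ the
\emph{control of $\QQ$}. Equation \eqref{ue} becomes
\begin{equation}\label{ctrl}
\cE_k(u^\e)=\sqrt\e\,\cS_{\bar W}\s(u^\e)\qquad\QQ\text{-a.s.}
\end{equation}
If $\QQ$ is obtained by conditioning $\PP$ on an event of probability $e^{-a/\e}$, Lemma \ref{foll} gives
\begin{equation}\label{kmom}
\begin{gathered}
\tfrac12|k|_\UU^2=a-\sqrt\e\int_0^T(k,d\bar W)_0,\qquad\EE_\QQ|k|_\UU^2=2a,\\
\QQ(|k|_\UU^2>4a+8\e x)\le e^{-x}\quad(x\ge0).
\end{gathered}
\end{equation}

We now construct the second drift, by the time reversal of \cite{CFM}.

\begin{lemma}\label{rev}
Let $u\in X$, $r>0$ and $m\ge\varphi_u(r)$. Let $\bar W$ be an $(\cF_t)$-Wiener process with covariance $Q$ under a probability $\QQ$. There is a random element $g$ of $\UU$
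such that
\begin{gather}
\|\cS_{\bar W}\s(u)+\cG(\s(u)g)\|_X\le r\quad\QQ\text{-a.s.},\label{rev1}\\
\QQ(|g|_\UU^2>4m+8x)\le e^{-x}\quad(x\ge0),\label{rev2}
\end{gather}
and $\EE_\QQ(k,g)_\UU=0$ for every predictable $k$ with $\EE_\QQ|k|_\UU^2<\infty$.
\end{lemma}

\begin{proof}
Put $\Phi=\s(u)$, $E=\{\|\cS_W\Phi\|_X\le r\}$ and $\PP'=\PP(\,\cdot\,|E)$. Apply Lemma \ref{foll} to $E$ and to the reversed Wiener process
$\check W(t)=W(T)-W(T-t)$, with its own filtration $(\check\cF_t)$. Let $\check g$ be the drift so obtained, and set
\[
g'(t)=\check g(T-t),\qquad W'(t)=W(t)-\int_0^tg'\,ds .
\]
The reversal of $W'$ is $\check W-\int_0^\cdot\check g\,ds$, which is an $(\check\cF_t)$-Wiener process under $\PP'$. So under $\PP'$ the process $W'$ has the Wiener law,
and $W'|_{[0,t]}$ is independent of $\check\cF_{T-t}$. Moreover
\[
\cS_W\Phi=\cS_{W'}\Phi+\cG(\Phi g')\qquad\PP'\text{-a.s.},
\]
where $\cS_{W'}\Phi$ is a Wiener integral. For elementary $\Phi$ this is a pathwise integration by parts. It extends to all deterministic $\Phi\in\LL$ by \eqref{lin}, since $\PP'\ll\PP$.

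Let $g=\EE'[g'|W']$, which is a Borel function of $W'$. The left side of the last display has norm at most $r$, so Jensen's inequality gives
$\|\cS_{W'}\Phi+\cG(\Phi g)\|_X\le r$. By \eqref{gmom} it also gives $\EE'e^{|g|_\UU^2/8}\le e^{m/2}$, which implies the tail bound.

Both $g'(t)$ and the increments of $W'$ on $[t,T]$ are $\check\cF_{T-t}$-measurable, hence jointly independent of $W'|_{[0,t]}$. Therefore, for almost every $t$,
$g(t)$ is a function of the increments of $W'$ on $[t,T]$. The event $E$ is invariant under $W\mapsto-W$, so $\int_0^t\EE'g\,ds=\EE'W(t)=0$ for all $t$.

Finally, evaluate the same Borel function at $\bar W$. Then \eqref{rev1} and \eqref{rev2} hold. For almost every $t$ the variable $g(t)$ is centred and independent of $\cF_t$,
which proves the last claim.
\end{proof}

\begin{lemma}\label{bound}
For each $M>0$ there is $N\ge1$ such that $\|u\|_X\le N$ on $D_M$ and $\PP(\|u^\e\|_X>N)\le e^{-M/\e}$ for small $\e$.
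\end{lemma}

\begin{proof}
Let $N=1+\sup\{\|u_h\|_X:|h|_\UU^2\le4M\}$, and suppose that the probability exceeds $e^{-M/\e}$. Let $\QQ$ be $\PP$ conditioned on $\{\|u^\e\|_X>N\}$, let $k$ be its control, and let
$\tau$ be the first time at which $\|u^\e\|_{X_t}=N$. By \eqref{kmom}, $\QQ(|k|_\UU^2\le4M)\ge\frac12$. By Lemma \ref{tail},
$\|\cS_{\bar W}\s(u^\e)\|_{X_\tau}\le C$ with $\QQ$-probability at least $1-e^{-1}>\frac12$. On the intersection of these two events, \eqref{low} and \eqref{ctrl} give
$1\le\|u^\e-u_k\|_{X_\tau}\le C\sqrt\e$. This is impossible for small $\e$.
\end{proof}

The following proposition estimates the probability of a thin tube from both sides. For Gaussian measures, part (i) corresponds to the classical inequality for shifted balls (see \cite{LS}).
Part (ii) with $\ell=0$ shows that the small ball term in \eqref{Alow} is really present.

\begin{prop}\label{tube}
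{\rm(i)} Inequality \eqref{Alow} holds whenever $u\in D_M$, $\e\le\e_0$, $0<r\le1$ and $\e\varphi_u(r)\le1$.

{\rm(ii)} Let $\ell\ge0$. For $u\in\cM_\ell$, $0<\eta\le1$ and $\e\le\e_0$,
\[
-\e\log\PP(\|u^\e-u\|_X\le\eta)\ge I(u)+\min\Big\{1,\ \frac\e2\,\varphi_u\Big(\frac{C\eta}{\sqrt\e}\Big)-C\ell\eta-\e\Big\}.
\]
\end{prop}

\begin{proof}
Write $u=u_h$ with $\frac12|h|^2_\UU=I(u)$. The process $\tilde W=W-\e^{-1/2}\int_0^\cdot h\,ds$ is a Wiener process under the measure $\tilde\PP$ given by
\begin{equation}\label{CMd}
\frac{d\tilde\PP}{d\PP}=\exp\Big(\frac{I(u)}\e+\frac{\zeta}{\sqrt\e}\Big),\qquad\zeta=\int_0^T(h,d\tilde W)_0 .
\end{equation}
Under $\tilde\PP$ the process $\tilde Z=\cS_{\tilde W}\s(u)$ has the law of $Z_u$. If $\QQ$ has control $k$, then
\begin{equation}\label{Zt}
\sqrt\e\,\tilde Z=\sqrt\e\,\cS_{\bar W}\s(u)+\cG(\s(u)(k-h)).
\end{equation}
Since $\cE_k(u)=-\cG(\s(u)(k-h))$, it follows from \eqref{ctrl} that
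\begin{equation}\label{diff}
\cE_k(u^\e)-\cE_k(u)=\sqrt\e\,\tilde Z+\sqrt\e\,\cS_{\bar W}\Psi,\qquad\Psi=\s(u^\e)-\s(u).
\end{equation}

(i) Take $\QQ=\tilde\PP(\,\cdot\,|\,\|\tilde Z\|_X\le r)$. By Lemma \ref{foll}, applied to $\tilde W$, its control satisfies $\EE_\QQ|k-h|_\UU^2=2\e\varphi_u(r)\le2$.
Hence $\QQ(|k-h|_\UU\le4)\ge\frac78$. Let $C_1$ be the constant in \eqref{low} for $N=\sup_{D_M}\|\cdot\|_X+\sqrt{2M}+4$. Put $\eta=2C_1r\sqrt\e$, which is at most $1$ for
small $\e$, and
\[
\tau=T\wedge\inf\{t:\|u^\e-u\|_{X_t}\ge\eta\}.
\]
By Lemma \ref{tail}, $\|\cS_{\bar W}\Psi\|_{X_\tau}\le C\eta$ with $\QQ$-probability at least $\frac78$. So with $\QQ$-probability at least $\frac34$, \eqref{diff} and \eqref{low} give
\[
\|u^\e-u\|_{X_\tau}\le\eta/2+C\sqrt\e\,\eta<\eta
\]
for small $\e$, and then $\tau=T$. By symmetry $\QQ(\zeta\le0)\ge\frac12$. The event $\{\|u^\e-u\|_X\le\eta,\ \zeta\le0\}$ thus has $\QQ$-probability at least $\frac14$.
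On this event $d\QQ/d\PP\le\exp(\varphi_u(r)+I(u)/\e)$, and \eqref{Alow} follows.

(ii) Denote the left side by $a$. We may assume that $a\le I(u)+1\le\ell+1$. Let $\QQ$ be $\PP$ conditioned on $\{\|u^\e-u\|_X\le\eta\}$. Its control satisfies $\EE_\QQ|k|_\UU^2\le2\ell+2$.
By \eqref{diff}, \eqref{up} and \eqref{lin},
\begin{equation}\label{meanZ}
\sqrt\e\,\EE_\QQ\|\tilde Z\|_X\le C_2\eta .
\end{equation}
Put $h'=\EE_\QQ(k-h)$. Taking expectations in \eqref{Zt}, we get $\|\cG(\s(u)h')\|_X\le C_2\eta$. Since $u\in\cM_\ell$, estimate \eqref{liph} gives, for small $t\in\R$,
\[
\tfrac12|h|_\UU^2\le\tfrac12|h+th'|_\UU^2+\ell\|u_h-u_{h+th'}\|_X\le\tfrac12|h+th'|_\UU^2+C\ell\eta|t| .
\]
Hence $|(h,h')_\UU|\le C\ell\eta$. By \eqref{CMd}, the relative entropy of $\QQ$ with respect to $\tilde\PP$ is
\[
\e^{-1}\big(a-I(u)-(h,h')_\UU\big).
\]
It is at least $-\QQ(E)\log\tilde\PP(E)-\log2$ for every event $E$. We take $E=\{\sqrt\e\|\tilde Z\|_X\le2C_2\eta\}$, for which $\QQ(E)\ge\frac12$ by \eqref{meanZ}. This proves (ii).
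\end{proof}

The next proposition is the main step towards the upper bounds in both theorems.

\begin{prop}\label{near}
For $M,N>0$ there are $C$ and $\e_0$ with the following property. Let $u_0\in D\subset D_M$, $\e\le\e_0$, $0<r\le1$, $\varphi_D(r)\le m\le1/\e$ and $\eta\ge0$.
Then for every Borel set $\Gamma\subset D^\eta\cap\{\|v\|_X\le N\}$,
\[
\e\log\PP(u^\e\in\Gamma)\le-\min\{M,I(\Gamma^{\eta'})\}+C\e m,\qquad\eta'=C\sqrt\e\,(r+\eta\sqrt m).
\]
\end{prop}

\begin{proof}
Since $u_0\in D$, Lemma \ref{gauss}(iii) gives
\begin{equation}\label{mr}
m\ge cr^{-2}\ge c .
\end{equation}

\noindent\textbf{Step 1: covering.} Apply Proposition \ref{tube}(i) at the auxiliary intensity $\e_1=c_0/m$. By \eqref{mr} we can choose the constant $c_0\le1$ so small that this is allowed.
We obtain
\[
\PP\big(\|u^{\e_1}-u\|_X\le Cr/\sqrt m\big)\ge e^{-Cm}\qquad\text{for all }u\in D .
\]
At most $e^{Cm}$ such balls can be disjoint, so $D$ is covered by at most $e^{Cm}$ balls of twice the radius with centres in $D$. Hence $\Gamma$ is the union of
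at most $e^{Cm}$ Borel sets $\Gamma_1$, each contained in a ball of radius $\bar\eta=\eta+Cr/\sqrt m$ around some $u\in D$. Fix such a pair $(\Gamma_1,u)$, and put
$a=-\e\log\PP(u^\e\in\Gamma_1)$. It suffices to show that
\begin{equation}\label{goal}
a\le M\quad\Longrightarrow\quad I(\Gamma^{\eta'})\le a+C\e m .
\end{equation}

\noindent\textbf{Step 2: cancelling the noise.} Let $\QQ$ be $\PP$ conditioned on $\{u^\e\in\Gamma_1\}$, with control $k$ and Wiener process $\bar W$. Take $g$ from Lemma \ref{rev}, and put
$\hat k=k-\sqrt\e\,g$ and $\Psi=\s(u^\e)-\s(u)$. Then $|\Psi|_\LL\le C\bar\eta$ $\QQ$-a.s. The control $\hat k$ is not adapted, but it will only be inserted in pathwise identities.
By \eqref{ctrl},
\begin{equation}\label{defect}
\cE_{\hat k}(u^\e)=\sqrt\e\,\big[\cS_{\bar W}\s(u)+\cG(\s(u)g)\big]+\sqrt\e\,\cS_{\bar W}\Psi+\sqrt\e\,\cG(\Psi g).
\end{equation}
Let $\Omega_0$ be the event on which
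\[
|k|_\UU^2\le4M+8\e(m+2),\qquad|g|_\UU^2\le12m+16,\qquad\|\cS_{\bar W}\Psi\|_X\le C\bar\eta\sqrt{m+2}.
\]
By \eqref{kmom}, \eqref{rev2} and Lemma \ref{tail}, $\QQ(\Omega_0^c)\le3e^{-m-2}\le\frac12e^{-m}$. On $\Omega_0$ we have $|\hat k|_\UU\le C$, because $\e m\le1$.
So \eqref{low}, \eqref{defect}, \eqref{rev1} and \eqref{lin} give, almost surely on $\Omega_0$,
\begin{equation}\label{close}
\|u^\e-u_{\hat k}\|_X\le C\sqrt\e\,(r+\bar\eta\sqrt m)\le C\sqrt\e\,(r+\eta\sqrt m).
\end{equation}

\noindent\textbf{Step 3: the cost of the control.} By \eqref{kmom},
\[
\tfrac12|\hat k|_\UU^2=a+\tfrac\e2|g|_\UU^2-\sqrt\e\,Y,\qquad Y=\int_0^T(k,d\bar W)_0+(k,g)_\UU .
\]
Lemma \ref{rev} gives $\EE_\QQ Y=0$. The tail bounds \eqref{kmom} and \eqref{rev2} give $\EE_\QQ|k|_\UU^4\le C(a+\e)^2$ and $\EE_\QQ|g|_\UU^4\le Cm^2$, so that
$\EE_\QQ Y^2\le C(a+\e)m$. Since $me^{-m}\le1/m\le Cr^2$ by \eqref{mr}, we get
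\[
\big|\EE_\QQ[Y|\Omega_0]\big|\le2\,\QQ(\Omega_0^c)^{1/2}(\EE_\QQ Y^2)^{1/2}\le Cr\sqrt{a+\e}.
\]
Thus $Y\ge-Cr\sqrt{a+\e}$ on a part of $\Omega_0$ of positive $\QQ$-probability. Choose a point there at which $u^\e\in\Gamma$ and \eqref{close} holds. At this point
\[
|\hat k|_\UU^2\le2a+C\e m+Cr\sqrt\e\sqrt{a+\e},\qquad\text{hence}\qquad|\hat k|_\UU\le\sqrt{2a+C\e m}+Cr\sqrt\e .
\]
A suitable multiple $h$ of $\hat k$ therefore satisfies $|h|^2_\UU\le2a+C\e m$ and $|h-\hat k|_\UU\le Cr\sqrt\e$. By \eqref{liph} and \eqref{close}, $u_h\in\Gamma^{\eta'}$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Inequality \eqref{Alow} is Proposition \ref{tube}(i). For \eqref{Aup} put $D=D_M$ and $m=\varphi_D(r)$. Take $N$ from Lemma \ref{bound} and the constant $C_1$ from Proposition \ref{near}, and set
$\theta=C_1\sqrt{\e m}$. If $\theta>\frac14$, then \eqref{Aup} is trivial for large $C$. Otherwise define
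\begin{gather*}
\eta_0=2N,\qquad\eta_{j+1}=2\big(C_1r\sqrt\e+\theta\eta_j\big),\\
\Gamma_j=\{v:\ \|v\|_X\le N,\ \eta_{j+1}<\dist(v,D)\le\eta_j\}.
\end{gather*}
Proposition \ref{near} enlarges $\Gamma_j$ by $\eta_{j+1}/2$, and the enlarged set does not meet $D$. Hence $\PP(u^\e\in\Gamma_j)\le e^{-M/\e+C_1m}$.
For $n=\lceil m\rceil$, the recursion and \eqref{mr} give
\[
\eta_n\le4C_1r\sqrt\e+2N(2\theta)^n\le4C_1r\sqrt\e+C\sqrt{\e m}\,2^{-m}\le Cr\sqrt\e .
\]
The set $\Gamma$ is covered by $\{\|v\|_X>N\}$, by $\Gamma_0,\dots,\Gamma_{n-1}$, and by $\Gamma\cap D^{\eta_n}\cap\{\|v\|_X\le N\}$. We apply Proposition \ref{near} to the last set and add the
$n+2\le e^{Cm}$ bounds. This gives \eqref{Aup}.

For the LDP take $r=1$, let $\e\to0$ and then $M\to\infty$. The lower bound for open sets follows from \eqref{Alow}. The upper bound for a closed set $\Gamma$ follows from \eqref{Aup}, because compactness of the level sets
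implies $I(\Gamma^\eta)\to I(\Gamma)$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Put $D=\cM_{\ell_+}$, $M=\ell_+$ and
\begin{equation}\label{choice}
\de=\rho_D(\e)+\e,\qquad r=\de/\sqrt\e,\qquad m=\de/\e .
\end{equation}
By Lemma \ref{gauss}, for small $\e$ we have $c\,\e^{2/3}\le\de\le2\rho_D(\e)$, $r\le1$ and $\varphi_D(r)\le m\le1/\e$. The same lemma shows that the last sentence of the theorem follows from \eqref{B}.
Let $F\in\Lip_\ell$. After adding a constant we may assume that $0\le F\le\ell$, and then $\Lambda_0(F)\le\ell$.

\smallskip\noindent\textbf{Step 1: $\Lambda_\e(F)\le\Lambda_0(F)+C\de$.} A minimizer $u$ of $F+I$ belongs to $D$. Restrict the expectation in $\Lambda_\e(F)$ to the event
$\{\|u^\e-u\|_X\le C\de\}$ and use Proposition \ref{tube}(i).

\smallskip\noindent\textbf{Step 2: $\Lambda_\e(F)\ge\Lambda_0(F)-C\de$.} Given $v\in X$, let $w$ minimize $I+\ell_+d(\cdot,v)$. The triangle inequality shows that $w\in D$. Also
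$I(v)\ge I(w)+\ell_+d(w,v)$ and $F(v)\ge F(w)-\ell\,d(w,v)$. With $\kappa=\ell_+-\ell$ we conclude that
\begin{equation}\label{gap}
F(v)+I(v)\ge\Lambda_0(F)+\kappa\big(1\wedge\dist(v,D)\big),\qquad v\in X .
\end{equation}
Take $N$ from Lemma \ref{bound}. Split $\{\|v\|_X\le N\}$ into at most $C\e^{-2}$ Borel sets, on each of which $F$ and $\dist(\cdot,D)$ vary by at most $\e$. Let $\Gamma$ be one of them, let $v\in\Gamma$, and put
$s=\dist(v,D)\le2N$. Proposition \ref{near} applies with $\eta=s+\e$, and then $\eta'\le C\de+Cs\sqrt\de$. By \eqref{gap}, for small $\e$,
\[
I(\Gamma^{\eta'})\ge\Lambda_0(F)-F(v)+\kappa(1\wedge s)-C\de-Cs\sqrt\de\ge\Lambda_0(F)-F(v)-C\de .
\]
The right side is less than $M$. Therefore
\[
\EE\big[e^{-F(u^\e)/\e}1_\Gamma(u^\e)\big]\le e^{-(\Lambda_0(F)-C\de)/\e}.
\]
By Lemma \ref{bound} the same bound holds for the set $\{\|v\|_X>N\}$. Summing over all the sets costs $\e\log(C\e^{-2})\le C\de$. This proves the upper bound in \eqref{B}.

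\smallskip\noindent\textbf{Step 3: the lower bound in \eqref{B}.} Let $u\in\cM_{\ell_-}$. For small $\e$ we have $\rho_u(\e)\le1$. Proposition \ref{tube}(ii) and Lemma \ref{gauss}(i) give a constant $C_2$ such that, for $0<\eta<1$,
\[
-\e\log\PP(d(u^\e,u)\le\eta)\ge I(u)+\tfrac12\rho_u(\e)-C_2\eta-\e .
\]
If we take $C_2\ge\ell+1$, this also holds for $\eta\ge1$. Consider the concave function
\[
f(\vartheta)=\Lambda_\e\big(\vartheta\,d(\cdot,u)\big)-I(u).
\]
The formula $\EE e^{-\vartheta d(u^\e,u)/\e}=\frac\vartheta\e\int_0^\infty e^{-\vartheta\eta/\e}\,\PP(d(u^\e,u)\le\eta)\,d\eta$ yields
$f(2C_2)\ge\frac12\rho_u(\e)-2\e$. On the other hand, $\Lambda_0(\vartheta\,d(\cdot,u))=I(u)$ for $\vartheta\ge\ell_-$, so $|f(\ell_-)|$ and $|f(\ell)|$ are at most $\Delta_\ell(\e)$. By concavity,
\[
\tfrac12\rho_u(\e)-2\e\le f(\ell)+\frac{2C_2-\ell}{\ell-\ell_-}\big(f(\ell)-f(\ell_-)\big)\le C\Delta_\ell(\e).
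\]
Take the supremum over $u$, and absorb $2\e$ by means of Lemma \ref{gauss}(iii).
\end{proof}

For $u=u_0$ we have $f(0)=0$, and concavity gives $f(\ell)\ge c\rho_{u_0}(\e)$. So the bound $\Delta_\ell\ge c\rho_{u_0}$ is already realized by the single functional $\ell\,d(\cdot,u_0)$.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $I_G(a)<M$ and suppose that $I_G$ is finite near $a$ and differentiable at $a$. Since $I_G$ is monotone, this excludes only a null set. Use \eqref{choice} with $D=D_M$. For small $\e$, Theorem \ref{thA} gives
\[
-I_G(a+C\de)-C\de\le\e\log\PP(G(u^\e)\ge a)\le-I_G(a-C\de)+C\de,
\]
where $C$ also depends on the Lipschitz constant of $G$. The claim follows.
\end{proof}

\section{Explicit rates}\label{s4}

Put $\Xi_u(\de)=-\log\EE\exp(-\|Z_u\|_X^2/\de)$. For $x\ge0$ we have $\min\{x^2/\de,\de/\e\}\le x/\sqrt\e\le x^2/\de+\de/\e$. Hence, for every $\de>0$,
\begin{equation}\label{quad}
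\min\{\de,\e\,\Xi_u(\de)\}-\e\le\rho_u(\e)\le\de+\e\,\Xi_u(\de).
\end{equation}

\subsection{Diagonal multiplicative noise}
Suppose that $A\psi_j=\la_j\psi_j$ for an orthonormal family $(\psi_j)$, and that $\s(t,u)e_j=b_j(t,u)\psi_j$ with scalar functions $b_j$.
Let $s=(s_j)$ be a non-zero square summable sequence of non-negative numbers, and let $\de_s(\e)$ be the unique positive solution of
\begin{equation}\label{fix}
\de^2=\e\sum_j\min\big\{s_j^2,\ s_j\sqrt{\la_j\de}\big\}.
\end{equation}

\begin{prop}\label{diag}
Let $u\in X$. If $|b_j(t,u(t))|\le s_j$ for all $j$ and almost all $t$, then $\rho_u(\e)\le C\de_s(\e)$. If $|b_j(t,u(t))|\ge s_j$ for all $j$ and almost all $t$ in an interval $J$ of positive length, then
$\rho_u(\e)\ge c\,\de_s(\e)-\e$, where $c$ also depends on $|J|$.
\end{prop}

\begin{proof}
Put $\de=\de_s(\e)$ and $\mu_j=s_j^2/\de$. Then $\sum_j\min\{\mu_j,\sqrt{\mu_j\la_j}\}=\de/\e$. By \eqref{quad} it suffices to compare $\Xi_u(\de)$ with this sum.
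The coordinates $z_j=(Z_u,\psi_j)$ are independent and solve $dz_j=-\la_jz_jdt+b_jd\beta_j$. Also
\[
\sum_j\la_j\int_Jz_j^2dt\le\|Z_u\|_X^2\le\sum_jN_j,\qquad N_j=\sup_{[0,T]}z_j^2+\la_j\int_0^Tz_j^2dt .
\]

Let $|b_j|\le s_j$. Jensen's inequality and \eqref{lin} give $-\log\EE e^{-N_j/\de}\le C\mu_j$. Integration by parts gives $\sup|z_j|\le2\sup|\int_0^\cdot b_jd\beta_j|$, so $N_j/\de$ is stochastically dominated by
$C\mu_j\la_j\sup_{[0,T]}\beta^2$. If $\mu_j\ge\la_j$, then \eqref{bm} with $x=1\wedge(\mu_j\la_j)^{-1/4}$ gives $-\log\EE e^{-N_j/\de}\le C\sqrt{\mu_j\la_j}$. This proves the upper bound.

Let $|b_j|\ge s_j$ on $J$. On this interval $z_j$ has the law of $s_jy$ plus an independent centred Gaussian process, where $dy=-\la_jy\,dt+d\beta$ and $y$ vanishes at the left end of $J$. By Anderson's
inequality (see \cite{LS}) and the Feynman--Kac formula,
\[
\EE\exp\Big(-\frac{\la_j}\de\int_Jz_j^2dt\Big)\le\EE\exp\Big(-\mu_j\la_j\int_Jy^2dt\Big)=\exp\Big(-\frac12\int_0^{|J|}p\,dt\Big),
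\]
where $p'=2\mu_j\la_j-2\la_jp-p^2$ and $p(0)=0$. The positive equilibrium is $p_*=(\la_j^2+2\mu_j\la_j)^{1/2}-\la_j\ge c\min\{\mu_j,\sqrt{\mu_j\la_j}\}$. Since
$p'\ge2\la_0(p_*-p)$, we have $p(t)\ge p_*(1-e^{-2\la_0t})$. This proves the lower bound.
\end{proof}

\begin{example}\label{ex1}
Let $\la_j\asymp j$, as for the 2D Navier--Stokes equations on the torus or in a smooth bounded domain. Suppose that $|b_j(t,u)|\asymp j^{-a/2}$ uniformly, with $a>1$.
The two terms in the minimum in \eqref{fix} cross at $j\asymp\de^{-1/(1+a)}$. The sum is therefore of order $\de^{(a-1)/(a+1)}$, $\sqrt\de\,|\log\de|$ or $\sqrt\de$, according as $a<3$, $a=3$ or $a>3$.
Theorem \ref{thB} gives, for every $\ell>0$,
\[
\Delta_\ell(\e)\asymp
\begin{cases}
\e^{(a+1)/(a+3)},&1<a<3,\\
(\e|\log\e|)^{2/3},&a=3,\\
\e^{2/3},&a>3.
\end{cases}
\]
\end{example}

\begin{example}\label{ex2}
Let again $\la_j\asymp j$, and take $b_j(t,u)=j^{-a(|u|)/2}$, where $a:[0,\infty)\to[\frac32,\frac52]$ is Lipschitz and strictly decreasing. Then (C2) holds with $K_2=L_2=0$, and the noise becomes rougher as the energy grows. Put
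\[
x_\ell=\sup\{|u(t)|:\ u\in\cM_\ell,\ t\le T\}<\infty .
\]
Along all paths in $\cM_\ell$ we have $b_j\le j^{-a(x_\ell)/2}$. For each $a'>a(x_\ell)$, some path in $\cM_\ell$ has $b_j\ge j^{-a'/2}$ for all $j$ on an interval. By Proposition \ref{diag} and Theorem \ref{thB},
\[
\lim_{\e\to0}\frac{\log\Delta_\ell(\e)}{\log\e}=\frac{a(x_\ell)+1}{a(x_\ell)+3}
\]
at every point of continuity of the non-decreasing function $\ell\mapsto x_\ell$.

This exponent takes infinitely many values, because $x_\ell\to\infty$. Indeed, a minimizer of $I+\ell\,d(\cdot,v)$ lies in $\cM_\ell$, within $d$-distance $I(v)/\ell$ of $v$. If $x_\ell$ were bounded, all paths $u_h$ would therefore be bounded in $H$ by one constant.
For $h\equiv ne_1$ the energy equality would give $\int_0^T\|u_h\|^2dt\le Cn$. Testing \eqref{control} with $\psi_1$ would then give $nT\le C\sqrt n$, which is false for large $n$.
\end{example}

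\subsection{Regular noise and transport noise}
For an interval $J$ put $\osc_J\phi=\sup_{s,t\in J}|\phi(t)-\phi(s)|$. Let $\mathcal P_n$ be the partition of $[0,T]$ into $2^n$ equal intervals, and set
\[
[\phi]^2=\|\phi\|_X^2+\sup_n\sum_{J\in\mathcal P_n}(\osc_J\phi)^2 .
\]
We note that
\begin{equation}\label{osc}
[\phi]\le C\big(\|\phi\|_X+\|\phi'\|_{L^2(0,T;V')}\big).
\end{equation}
Indeed, choose $t_0\in J$ with $|J|\,\|\phi(t_0)\|^2\le\int_J\|\phi\|^2dt$. Differentiating $|\phi(t)-\phi(t_0)|^2$, we bound it on $J$ by $4\|\phi\|_{L^2(J;V)}\|\phi'\|_{L^2(J;V')}$. It remains to sum over $J$.

\begin{lemma}\label{one}
Let $\phi$ be deterministic and $Z=\int_0^\cdot e^{-(\cdot-s)A}\phi(s)\,d\beta(s)$. Then $\sM(Z)\le C[\phi]^{2/3}$.
\end{lemma}

\begin{proof}
We use finite rank approximation, in the spirit of \cite{LL}. Put $\kappa=[\phi]$. By \eqref{sub} and \eqref{lin} we may assume that $\kappa\ge1$. Since $\|\phi\beta\|_X\le\kappa\sup|\beta|$, estimate \eqref{bm} with $x=\kappa^{-1/3}$
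gives $\sM(\phi\beta)\le C\kappa^{2/3}$. It remains to treat $Y=Z-\phi\beta$.

Let $\phi_n$ be the step function formed by the averages of $\phi$ over $\mathcal P_n$. Let $\beta^n$ be the polygonal interpolation of $\beta$ on $\mathcal P_n$, and put $w_n=\beta-\beta^n$ and
$Y_n=\cG(\phi_n\dot\beta^n)-\phi\beta^n$. Since $w_n$ vanishes at the partition points, integration by parts gives
\[
Y-Y_n=\int_0^\cdot e^{-(\cdot-s)A}(\phi-\phi_n)\,d\beta+(\phi_n-\phi)w_n-\cG(w_nA\phi_n).
\]
On $J\in\mathcal P_n$ we have $|\phi-\phi_n|\le\osc_J\phi$ and $\EE\sup_Jw_n^2\le C2^{-n}$. Also $\|\phi_n\|_{L^2(0,T;V)}\le\kappa$. Bounding a maximum over $J$ by the sum, we see that each of the three terms has
mean square $X$-norm at most $C\kappa^22^{-n}$. With $Y_{-1}=0$, it follows that $\EE\|Y_n-Y_{n-1}\|_X\le C\kappa2^{-n/2}$ for $n\ge0$.

The variable $U=Y_n-Y_{n-1}$ is a linear function of $2^n$ independent standard normal variables. Rescaling these by $\theta\le1$ shows that
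\[
\sM(U)\le2^n\log(1/\theta)+\theta\,\EE\|U\|_X .
\]
Choose $n_*$ with $2^{n_*}\le\kappa^{2/3}<2^{n_*+1}$, and take $\theta=2^{-3(n_*-n)/2}$ for $n\le n_*$. By \eqref{sub},
\[
\sM(Y)\le C\sum_{n=0}^{n_*}2^n(1+n_*-n)+\EE\|Y-Y_{n_*}\|_X\le C\kappa^{2/3}.\qedhere
\]
\end{proof}

In parts (ii) and (iii) below we consider the Navier--Stokes equations on $(\R/2\pi\mathbb Z)^2$. Thus $H$ is the space of divergence free $L^2$ fields of mean zero, $\Pi$ is the orthogonal projection onto $H$, $A=-\Delta$ and $R=0$.

\begin{theorem}\label{thC}
Let $\ell>0$.

{\rm(i)} In the general model, let $\s(t,u)e_j=\s_j(u)$, where $\s_j:V\to V$,
\[
|\s_j(u)-\s_j(v)|\le c_j|u-v|,\qquad\|\s_j(u)\|\le c_j(1+\|u\|),\qquad\sum_jc_j^{2/3}<\infty .
\]
Then $\Delta_\ell(\e)\asymp\e^{2/3}$.

{\rm(ii)} For the periodic Navier--Stokes equations, let $\s(t,u)e_j=\Pi(v_j\cdot\nabla u)$, with smooth vector fields $v_j$ of which finitely many are non-zero. If $\xi\in V$, then $\Delta_\ell(\e)\asymp\e^{2/3}$.

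{\rm(iii)} Consider the same equations with the single noise term $\sqrt\e\,\partial_2u\,d\beta$. For every positive function $\omega(\e)\to0$ there is $\xi\in H$ such that
$\Delta_\ell(\e)\ge\omega(\e)\sqrt\e$ for all small $\e$.
\end{theorem}

\begin{proof}
By \eqref{sub} and Lemma \ref{one},
\[
\rho_u(\e)\le C\e^{2/3}\sum_j[\s(u)e_j]^{2/3}.
\]
In view of Theorem \ref{thB}, for (i) and (ii) it suffices to bound this sum on each level set $D_M$.

(i) Here $|\s(t,u)|_{L_Q}\le C(1+|u|)$. So \eqref{control} bounds $u'$ in $L^2(0,T;V')$, uniformly for $u\in D_M$. By \eqref{osc}, $[u]\le C$, and hence $[\s_j(u)]\le Cc_j$.

(ii) Suppose first that $h$ is bounded. Then $\s(u_h)h\in L^2(0,T;H)$, so $u=u_h$ is a strong solution: $Au$ and $u'$ belong to $L^2(0,T;H)$ (see \cite{Te}). On the torus $(B(u),Au)=0$, and thus
\[
\frac d{dt}\|u\|^2+|Au|^2\le C|h|_0^2\,\|u\|^2 .
\]
Together with $|B(u)|^2\le C|u|\,\|u\|^2|Au|$, this bounds $Au$ and $u'$ in $L^2(0,T;H)$, and $u$ in $C([0,T];V)$, in terms of $\|\xi\|$ and $|h|_\UU$. By \eqref{liph} and weak compactness these bounds extend to all $h\in\UU$. The operator
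$\Pi(v_j\cdot\nabla)$ is bounded from $Dom(A)$ to $V$, from $V$ to $H$, and from $H$ to $V'$. So \eqref{osc} gives $[\s(u)e_j]\le C$ on $D_M$.

(iii) Let $\psi_n$ be the field $(\sin(2^nx_2),0)$ normalized in $H$, and take $\xi=\sum_{n\ge n_0}c_n\psi_n$, where $2\cdot4^{-n_0}\le T$. This is a shear flow, so $u_0(t)=e^{-tA}\xi$ and
$Z_{u_0}(t)=\beta(t)\,\partial_2u_0(t)$. On $J_n=[4^{-n},2\cdot4^{-n}]$ we have $\|\partial_2u_0\|^2\ge e^{-4}16^nc_n^2$. Hence
\[
\|Z_{u_0}\|_X^2\ge e^{-4}\sum_nc_n^2\chi_n,\qquad\chi_n=16^n\min_{y\in\R}\int_{J_n}(\beta-y)^2dt .
\]
The $\chi_n$ are positive, independent and identically distributed. Therefore
\[
\Xi_{u_0}(\de)\ge c\,\frac{w(\de)}\de,\qquad w(\de)=\sum_{n:\ c_n^2\le\de}c_n^2 .
\]
By \eqref{quad} with $\de=\sqrt\e$, we get $\rho_{u_0}(\e)\ge c\sqrt\e\,w(\sqrt\e)-\e$ for small $\e$.

Let $\bar w$ be a bounded non-decreasing function with $\bar w(0+)=0$ and $\bar w(\de)\ge\omega(\de^2)^{1/2}+\de^{1/2}$ for small $\de$. For each $i\ge0$, split
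$\bar w(2^{-i})-\bar w(2^{-i-1})$ into finitely many parts not exceeding $2^{-i-1}$, and let the numbers $c_n^2$ enumerate all these parts. Then $\xi\in H$ and $w\ge\bar w$ on $(0,1]$. It follows that
$\rho_{u_0}(\e)/(\omega(\e)\sqrt\e)\to\infty$, and Theorem \ref{thB} completes the proof.
\end{proof}

\section{Appendix: Proofs of the preliminary results}\label{App}

\begin{proof}[Proof of Lemma \ref{tail}]
Let $z=\cS_W\Psi$ and $y=32m\eta^2$. By It\^o's formula,
\[
|z(t)|^2+2\int_0^t\|z\|^2ds=2\int_0^t(z,\Psi\,dW)+\int_0^t|\Psi|_{L_Q}^2ds .
\]
Stop when the left side first reaches $y$. The stopped martingale on the right has quadratic variation at most $4y\eta^2$. If the level $y$ is reached, this martingale is at least $y-\eta^2\ge y/2$ at that time.
By the exponential martingale inequality, this has probability at most $\exp(-y/(32\eta^2))=e^{-m}$. Otherwise $\|z\|_X^2\le\frac32y\le49m\eta^2$.
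\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
By (C1), $\|v\|_{L^4(0,t;\HH)}\le C\|v\|_{X_t}$ and
\begin{equation}\label{Bd}
\|B(v_1)-B(v_2)\|_{V'}\le a_0\,b\,\|v_1-v_2\|_\HH,\qquad b=\|v_1\|_\HH+\|v_2\|_\HH .
\end{equation}
Put $\mathcal T(v)=v-\cE_h(v)$. The mapping properties of $\cG$ give
\begin{equation}\label{T}
\|\mathcal T(v_1)-\mathcal T(v_2)\|_{X_t}\le C\big(\|b\|_{L^4(0,t)}+t+\|h\|_{L^2(0,t;H_0)}\big)\|v_1-v_2\|_{X_t}.
\end{equation}

\noindent\textbf{Step 1: proof of (ii).} Estimate \eqref{up} follows from \eqref{T}. For \eqref{low} put $z=\cE_h(v_1)-\cE_h(v_2)$ and $w=v_1-v_2-z$. Then $w(0)=0$ and
\[
w'+Aw=-\big[B(v_1)-B(v_2)\big]-\big[R(v_1)-R(v_2)\big]+\big[\s(v_1)-\s(v_2)\big]h .
\]
We use the energy equality, then \eqref{Bd} and (C1)--(C3) with $v_1-v_2=z+w$, and finally Young's inequality:
\begin{align*}
\frac d{dt}|w|^2+2\|w\|^2&\le Cb\big(\|z\|_\HH+|w|^{1/2}\|w\|^{1/2}\big)\|w\|\\
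&\qquad+C(1+|h|_0)(\|z\|+\|w\|)|w|\\
&\le\|w\|^2+C\big(1+b^4+|h|_0^2\big)|w|^2+Cb^2\|z\|_\HH^2+\|z\|^2 .
\end{align*}
On $[0,t]$ the integral of $1+b^4+|h|_0^2$ is at most $C_N$, and that of the last two terms is at most $C_N\|z\|_{X_t}^2$. Gronwall's lemma gives $\|w\|_{X_t}\le C_N\|z\|_{X_t}$, and \eqref{low} follows.

\smallskip\noindent\textbf{Step 2: proof of (i).} Uniqueness follows from \eqref{low}. Let $v^0=e^{-\cdot A}\xi$. By \eqref{T}, if $\eta$ and $t$ are small, then $\mathcal T$ has Lipschitz constant at most $\frac12$ on the ball of radius $\eta$ around $v^0$ in $X_t$.
Since $\|\mathcal T(v^0)-v^0\|_{X_t}\to0$ as $t\to0$, it maps this ball into itself for small $t$. This gives a local solution $u$. As $\langle B(u),u\rangle=0$, we have
\[
\frac d{dt}|u|^2+\|u\|^2\le C(1+|h|_0^2)(1+|u|^2).
\]
So $\|u\|_{X_t}$ is bounded in terms of $|h|_\UU$ on the maximal interval of existence $[0,t_*)$. Consequently $B(u)\in L^2(0,t_*;V')$ and $R(u)-\s(u)h\in L^1(0,t_*;H)$, and $u$ extends to an element of $X_{t_*}$.
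If $t_*<T$, the local construction continues it further. Hence the solution exists on $[0,T]$.

\smallskip\noindent\textbf{Step 3: proof of (iii).} We have $\cE_k(u_h)-\cE_k(u_k)=\cG(\s(u_h)(h-k))$, so \eqref{liph} follows from \eqref{low} and \eqref{lin}. For the last claim it now suffices to show that
$h\mapsto\cG(\Phi h)$ is a compact operator from $\UU$ to $X$ for each $\Phi\in\LL$. By \eqref{lin} we may take $\Phi=1_{[a,b]}(e_j,\cdot)_0\,v$ elementary. Then
\[
\cG(\Phi h)=y\,v-\cG(y\,Av),\qquad y(t)=\int_0^t1_{[a,b]}(e_j,h)_0\,ds .
\]
The map $h\mapsto y$ is compact from $\UU$ to $C([0,T])$ by the Arzel\`a--Ascoli theorem, and the proof is complete.
\end{proof}

\end{document}
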